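# A short proof of the threshold for almost affine invariance in $\mathbb F_p$, with the sharp error rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Tang and Xu proved that a subset of $\mathbb F_p$ of density $1/2$ can be almost invariant under all invertible maps $x\mapsto ax+b$ with $|a|,|b|\le K$ if and only if $K=o(\log p)$. We give a short proof of each direction. The construction is an explicit set of fractions, and the converse follows from Parseval's identity on the circle. The same arguments show that the least possible error has order $\min(1,K/\log p)$ for $K\ge2$, which answers a question of those authors.

## 1. Introduction

Throughout, $p$ is an odd prime, $K$ is a positive integer, and $q$ denotes a prime. Implied constants are absolute. For $A\subset\mathbb F_p$ put

$$
\varepsilon_K(A)=\max_{\substack{a,b\in\mathbb Z,\ p\nmid a\\ |a|,|b|\le K}}\frac{|A\triangle(aA+b)|}{p}.
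$$

Problem 90 on Green's list [3] asks for which $K=K(p)$ a set of density $1/2$ can have $\varepsilon_K(A)=o(1)$. As reported in [5], unpublished work of Eberhard, Green and Mrazović [4] showed that $K$ can be as large as $(\log p)^c$ for some $c>0$, but not as large as $p^{1/100}$. Their construction uses amenability of the affine group, an idea also discussed by Manners and Tao [6]. Ma, Tang and Xu solved the problem.

**Theorem 1** (Ma–Tang–Xu [5, Theorem 1.2]). *Let $K=K(p)$. There are sets $A_p\subset\mathbb F_p$ with $|A_p|=(1/2+o(1))p$ and $\varepsilon_K(A_p)=o(1)$ if and only if $K=o(\log p)$.*

Theirs is the only earlier proof I know of. They leave open the sharp relation between the two rates of convergence [5, Remark 1.3].

We prove the following two inequalities. As usual, $\pi(K)$ is the number of primes up to $K$, and $\theta(K)=\sum_{q\le K}\log q$.

**Theorem 2.** *Let $2\le K<p$.*

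**(a)** *There is a set $A\subset\mathbb F_p$ with $p/2-2p^{1/4}<|A|\le p/2$ and*

$$
\varepsilon_K(A)\le \frac{4\pi(K)\log K}{\log p}+\frac{2K}{\sqrt p}.
$$

**(b)** *Every set $A\subset\mathbb F_p$ of size $\alpha p$ satisfies*

$$
\varepsilon_K(A)\ge\frac{\alpha(1-\alpha)}{4k},\qquad\text{where } k=\left\lceil\frac{6\log p}{\theta(K)}\right\rceil .
$$

Together with Chebyshev's estimates, these give Theorem 1 and also the sharp rate.

**Corollary 3.** *Uniformly for all odd primes $p$ and all $K\ge2$,*

$$
\min_{|A|=(p-1)/2}\varepsilon_K(A)\asymp\min\Big(1,\frac K{\log p}\Big).
$$

### What is new

Theorem 2 and Corollary 3 appear to be new, and both halves of the proof are simpler than before.

* The construction in [5] is a random majority vote over a Følner set of rational affine maps. It needs an analysis of collisions modulo $p$, a stability estimate for majority, and McDiarmid's inequality. Here we write down a set and verify it by counting. No probability is used, and collisions modulo $p$ do not matter.
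* The converse in [5] works with frequencies modulo $p$. To handle wrap-around it needs a kernel estimate, a preliminary bound $K\ll\sqrt p$, and a truncated spectral measure, to which a lemma on valuations is then applied. Here one exact identity moves the problem to the circle. Frequencies become integers, and those steps disappear.

Two ideas are retained from [5]: exponent ranges of length proportional to $1/\log q$, and the observation that a small frequency cannot be divisible by high powers of too many primes. Unions of preimages under commuting maps are familiar from Rokhlin towers (see [1]). Passing between $\mathbb F_p$ and the circle is a standard device in problems about dilates (see [2]). No result from these papers is used.

## 2. The construction: proof of Theorem 2(a)

Put

$$
L=\frac{\log p}{4\pi(K)},\qquad m_q=\left\lfloor\frac{L}{\log q}\right\rfloor,\qquad Q=\prod_{q\le K}q^{m_q}.
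$$

Then $Q\le e^{L\pi(K)}=p^{1/4}$, so the positive divisors $d$ of $Q$ are invertible modulo $p$. For integers $t\ge0$ define

$$
A(t)=\{\,u/d\in\mathbb F_p:\ u\in\mathbb Z,\ |u|\le t,\ d\mid Q\,\}.
$$

**Size.** These sets increase from $A(0)=\{0\}$ to $A(p)=\mathbb F_p$, gaining at most $2Q$ points at each step. Let $A=A(t)$, where $t$ is the largest integer with $|A(t)|\le p/2$. Then $p/2-2p^{1/4}<|A|\le p/2$. Clearly $A=-A$.

**Translations.** Let $|b|\le K$. We have $u/d+b=(u+bd)/d$. For each of the at most $Q$ divisors $d$, at most $|b|d\le KQ$ integers $u\in[-t,t]$ have $u+bd\notin[-t,t]$. Hence

$$
|A\triangle(A+b)|=2\,|(A+b)\setminus A|\le 2KQ^2\le 2K\sqrt p. \tag{1}
$$

**Dilations.** Let $q\le K$ be prime. By definition, $A$ is the union of the geometric progressions

$$
\frac{u}{q^{m_q}d},\ \dots,\ \frac{u}{qd},\ \frac ud\qquad(|u|\le t,\ d\mid Q,\ q\nmid d).
$$

Split $\mathbb F_p$ into the cycles of the permutation $x\mapsto qx$. On a cycle not contained in $A$, the points of $A$ form disjoint maximal runs of consecutive points. Each run contains one of the progressions above, so it has at least $m_q+1$ points. Thus there are at most $|A|/(m_q+1)$ runs in total.

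Each run contributes exactly one point to $qA\setminus A$, and cycles contained in $A$ contribute none. Therefore

$$
|A\triangle qA|=2\,|qA\setminus A|\le\frac{2|A|}{m_q+1}\le\frac{p\log q}{L}. \tag{2}
$$

**All maps.** For permutations $\phi,\psi$ of $\mathbb F_p$, the triangle inequality gives

$$
|A\triangle\phi\psi A|\le|A\triangle\phi A|+|\phi A\triangle\phi\psi A|=|A\triangle\phi A|+|A\triangle\psi A|.
$$

Let $1\le|a|\le K$ and $|b|\le K$. Factor $|a|$ into primes and use (1), (2) and $A=-A$. This gives

$$
\frac{|A\triangle(aA+b)|}{p}\le\frac{\log|a|}{L}+\frac{2K}{\sqrt p}\le\frac{4\pi(K)\log K}{\log p}+\frac{2K}{\sqrt p}.\qquad\blacksquare
$$

## 3. The converse: proof of Theorem 2(b)

Write $\varepsilon=\varepsilon_K(A)$. We may assume $0<\alpha<1$, so that $\alpha(1-\alpha)\ge1/(2p)$. Define a step function on $\mathbb R/\mathbb Z$, and its Fourier coefficients, by

$$
F(y)=\mathbf 1_A(\lfloor py\rfloor\bmod p),\qquad c_n=\int_0^1F(y)e^{-2\pi iny}\,dy\quad(n\in\mathbb Z).
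$$

**Small frequencies carry much of the mass.** For $n\neq0$, the integral of $e^{-2\pi iny}$ over any interval has modulus at most $1/(\pi|n|)$. Hence $|c_n|\le p/(\pi|n|)$, and

$$
\sum_{|n|>p^3}|c_n|^2\le\frac{2}{\pi^2p}<\frac1{4p}\le\frac{\alpha(1-\alpha)}2.
$$

Parseval's identity gives $\sum_{n\ne0}|c_n|^2=\alpha(1-\alpha)$. So

$$
\sum_{0<|n|\le p^3}|c_n|^2\ge\frac{\alpha(1-\alpha)}2. \tag{3}
$$

**Frequencies not divisible by $q^k$ carry little mass.** Let $q\le K$ be prime. Cut $[0,1)$ into the $pq$ intervals

$$
\Big[\frac{qx+b}{pq},\frac{qx+b+1}{pq}\Big),\qquad x\in\{0,\dots,p-1\},\quad b\in\{0,\dots,q-1\}.
$$

On such an interval, $F(y)=\mathbf 1_A(x)$ and $F(qy)=\mathbf 1_A(qx+b)$. Consequently

$$
\int_0^1|F(y)-F(qy)|\,dy=\frac1q\sum_{b=0}^{q-1}\frac{|A\triangle(qA+b)|}{p}\le\varepsilon .
$$

The map $y\mapsto qy$ preserves Lebesgue measure on $\mathbb R/\mathbb Z$. Applying the triangle inequality along $F(y),F(qy),\dots,F(q^ky)$ therefore gives

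$$
\int_0^1|F(y)-F(q^ky)|\,dy\le k\varepsilon.
$$

The integrand takes only the values $0$ and $1$, so it equals its square. Also, $F(q^ky)$ has period $q^{-k}$, so its $n$th Fourier coefficient vanishes unless $q^k\mid n$. By Parseval's identity,

$$
\sum_{n:\ q^k\nmid n}|c_n|^2\le\int_0^1|F(y)-F(q^ky)|^2\,dy\le k\varepsilon. \tag{4}
$$

**Sum over the primes.** If $0<|n|\le p^3$, then unique factorisation and the choice of $k$ give

$$
\sum_{q:\ q^k\mid n}\log q\le\frac{\log|n|}{k}\le\frac{3\log p}{k}\le\frac{\theta(K)}2.
$$

Multiply (4) by $\log q$, sum over $q\le K$, and use this bound and then (3):

$$
k\varepsilon\,\theta(K)\ \ge\sum_{0<|n|\le p^3}|c_n|^2\sum_{\substack{q\le K\\ q^k\nmid n}}\log q\ \ge\ \frac{\alpha(1-\alpha)}2\cdot\frac{\theta(K)}2 .
$$

Thus $\varepsilon\ge\alpha(1-\alpha)/(4k)$. $\blacksquare$

## 4. Deduction of Theorem 1 and Corollary 3

Chebyshev's estimates state that $\pi(K)\log K\ll K$ and $\theta(K)\gg K$ for $K\ge2$. So for $2\le K<p$, the set in Theorem 2(a) satisfies

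$$
\varepsilon_K(A)\ll \frac{K}{\log p}. \tag{5}
$$

By Theorem 2(b), every set $A$ of size $\alpha p$ satisfies

$$
\varepsilon_K(A)\gg\alpha(1-\alpha)\min\Big(1,\frac K{\log p}\Big). \tag{6}
$$

The bound (6) also holds for $K\ge p$, because then $\varepsilon_K(A)\ge\varepsilon_{p-1}(A)$, and $p-1\ge\log p$.

**Proof of Theorem 1.** If $K=o(\log p)$, apply Theorem 2(a) for large $p$ with $\max(K,2)$ in place of $K$. By (5), this gives the required sets.

Conversely, suppose $|A_p|=(1/2+o(1))p$ and $\varepsilon_K(A_p)=o(1)$. Then (6) forces $K/\log p\to0$ along the primes with $K(p)\ge2$. Along the primes with $K(p)=1$, this is trivial. $\blacksquare$

**Proof of Corollary 3.** The lower bound is (6). The upper bound is trivial if $K\ge\log p$, since $\varepsilon_K(A)\le1$. Otherwise, take the set from Theorem 2(a) and add fewer than $2p^{1/4}$ points to reach size $(p-1)/2$. This changes $\varepsilon_K$ by at most $4p^{-3/4}\ll K/\log p$, so (5) still holds. $\blacksquare$

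## References

[1] A. Avila and P. Candela, *Towers for commuting endomorphisms, and combinatorial applications*, arXiv:1507.07010.

[2] G. Fiz Pontiveros, *Sums of dilates in $\mathbb Z_p$*, arXiv:1203.2659.

[3] B. Green, *100 Open Problems*, Problem 90, https://people.maths.ox.ac.uk/greenbj/papers/open-problems.pdf.

[4] S. Eberhard, B. Green and R. Mrazović, *Translation and dilation invariance in $\mathbb Z/q\mathbb Z$*, unpublished notes (cited as reported in [5]).

[5] J. Ma, Q. Tang and M. W. Xu, *Almost Affine Invariance over Prime Fields: Green Problem 90*, arXiv:2605.13454 (2026).

[6] F. Manners (question) and T. Tao (answer), *Is it known that $(F_p^\times\ltimes F_p,F_p)$ is not a relative expander family?*, MathOverflow (2012), https://mathoverflow.net/q/91657 (cited as reported in [5]).
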